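\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ue}{u^{\varepsilon}}
\newcommand{\pe}{p^{\varepsilon}}
\newcommand{\Fe}{F^{\varepsilon}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\title[Artificial compressibility without Strichartz estimates]
{An elementary approach to the artificial compressibility limit for the
Navier--Stokes equations in 3-D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Donatelli and Marcati that the
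artificial compressibility approximation in $\R^{3}$ converges to a Leray weak
solution of the incompressible Navier--Stokes equations. No Strichartz estimate
is used. At bounded frequencies the acoustic part of the system, viscosity
included, is a single first order equation whose source is bounded in
$L^{2}_{t}L^{1}_{x}$, and its kernel tends to zero by the Riemann--Lebesgue
lemma. It follows that the gradient part of the velocity vanishes strongly in
$L^{2}_{t}L^{r}_{x}$ for all $2<r<6$.
\end{abstract}
\subjclass{35Q30, 35B25}
\keywords{artificial compressibility; Leray weak solutions; acoustic waves.}
\maketitle

\section{Introduction}
The subject of this paper is the limit $\e\downarrow 0$ in the artificial
compressibility system
\begin{equation}
\begin{cases}
\partial_{t}\ue+\nabla\pe=\Delta\ue+\Fe,\qquad
\Fe=-(\ue\cdot\nabla)\ue-\frac12(\dive\ue)\ue,\\
\e\partial_{t}\pe+\dive\ue=0,
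\end{cases}
\label{AC}
\end{equation}
for a velocity $\ue(x,t)\in\R^{3}$ and a pressure $\pe(x,t)\in\R$ on
$\R^{3}\times[0,T]$. Replacing the incompressibility constraint by an evolution
equation is a device from numerical analysis, due to Chorin \cite{Ch}, Temam
\cite{Tem69} and Oskolkov \cite{Osk}. Bounded domains are treated in
\cite{Tem01}. In the whole space, Donatelli and Marcati
\cite[Theorem 3.3]{DM06} proved that $\ue$ converges to a Leray weak solution of
the Navier--Stokes equations, and that its gradient part tends to zero strongly
and globally in space. They write a wave equation for the rescaled pressure,
split it in two, and apply a different Strichartz estimate to each piece.
Compactness is then extracted from two mollification arguments and an estimate
on time translates.

Strichartz estimates also underlie the variants \cite{D08,DM09} of this theorem.
They have been the usual tool for such limits since the work of Desjardins and
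Grenier \cite{DG99}; see \cite{CJ} for a recent instance. The local methods
\cite{LM99,FN} avoid them, but do not give strong convergence globally in space.
The shortest route to the theorem that we know from this literature is to
truncate in frequency, regard $\Delta\ue+\Fe$ as a source for the acoustic
system, and quote a Strichartz estimate. That estimate rests in turn on a
quantitative decay bound and a $TT^{*}$ argument.

Our observation is that this machinery is called for only because $\Delta\ue$,
which has no better than square integrability at infinity, has been placed in
the source. The nonlinear term $\Fe$ is bounded in $L^{2}_{t}L^{1}_{x}$. So if
the viscosity is kept in the propagator, it is enough that the kernel of the
propagator tend to zero in the supremum norm, however slowly. This follows from
the Riemann--Lebesgue lemma and the fact that a circle has zero area on the
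sphere. The only other tools are the Sobolev inequalities and the
Arzel\`a--Ascoli theorem, and the only a priori bound on the pressure is the one
given by the energy.

The ingredients have earlier sources. The use of supremum norm decay of acoustic
waves in the incompressible limit goes back to Ukai \cite{Uk}, for smooth
solutions of the Euler equations. Decay without a rate, as in
Lemma~\ref{RL}, is known for hyperbolic systems; see Rauch
\cite[Chapter 3]{Ra}. The eigenvalues of the viscous acoustic system are
classical, see for instance Hoff and Zumbrun \cite{HZ}. The work closest to our
Section~\ref{acoustic} is that of Deguchi \cite{De}, who separates the heat and
wave factors of the viscous semigroup in order to derive Strichartz type
estimates for the low Mach number limit of small strong solutions. What we add
is that, for finite energy solutions of \eqref{AC}, the qualitative form of
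these ideas already gives the whole theorem. The proof uses no result from these
works.

The plan is the following. Section 2 fixes the notation and proves the decay
lemma. Section 3 defines the solutions and states the theorem. Section 4
contains the energy bounds and the acoustic estimate, which is the main step. In
Section 5 we deduce strong convergence and pass to the limit.

\section{Preliminaries}
The time $T<\infty$ is fixed, $\e$ runs through a sequence tending to $0$, and
constants $C$ are independent of $\e$ and of the cutoff $N$ introduced below. We
write $\|\cdot\|_{r}$ for the norm of $L^{r}(\R^{3})$, and $W^{k,r}$,
$H^{k}=W^{k,2}$ for the nonhomogeneous Sobolev spaces on $\R^{3}$. For a Banach
space $B$ we set $L^{q}_{t}B=L^{q}(0,T;B)$, and $H^{-1}_{t}B$ is the space of
distributions $f_{0}+\partial_{t}f_{1}$ with $f_{0},f_{1}\in L^{2}_{t}B$. The
dual of $C_{0}((0,T);W^{1,4})$ is denoted by $\mathcal{M}_{t}W^{-1,4/3}_{x}$; it
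contains $L^{2}_{t}W^{-1,4/3}_{x}$. The Sobolev embeddings
$H^{2}\subset W^{1,4}\subset L^{\infty}$ and $H^{1}\subset L^{4}$ give
\begin{equation}
L^{1}\subset W^{-1,4/3}\subset H^{-2},\qquad H^{-1}\subset W^{-2,4}.
\label{emb}
\end{equation}

Let $\hat f=\mathcal{F}f=\int e^{-ix\cdot\xi}f\,dx$. We use the Fourier
multipliers
\begin{equation*}
G=\Delta^{-1}\dive,\qquad Q=\nabla G,\qquad P=I-Q,\qquad
S_{N}=\mathcal{F}^{-1}\mathbf{1}_{B_{N}}\mathcal{F},
\end{equation*}
where $B_{N}=\{|\xi|\leq N\}$. The symbol of $Q$ is
$Q(\xi)=\xi\otimes\xi/|\xi|^{2}$, and $P$, $Q$, $S_{N}$ are commuting orthogonal
projections on every $H^{k}$. We have
\begin{align}
\|S_{N}f\|_{\infty}&\leq CN^{3/2}\|f\|_{2},\label{low}\\
\|f-S_{N}f\|_{r}&\leq CN^{\frac12-\frac3r}\|\nabla f\|_{2},
\qquad f\in H^{1},\quad 2\leq r\leq 6.\label{high}
\end{align}
The first bound is the Cauchy--Schwarz inequality in $\xi$. The second follows
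from Plancherel's theorem for $r=2$, from Sobolev's inequality for $r=6$, and
from H\"older's inequality in between. Since $|\xi|^{-1}\in L^{2}(B_{1})$, the
operator $S_{1}G$ maps $H^{-2}$ to $L^{\infty}$, while $(I-S_{1})G$ maps
$H^{-2}$ to $H^{-1}$. Hence
\begin{equation}
\zeta G:H^{-2}\to H^{-1}\quad\text{is bounded for every
$\zeta\in C^{\infty}_{0}(\R^{3})$.}
\label{G}
\end{equation}

Dispersion enters the proof only through the next lemma.

\begin{lemma}\label{RL}
If $h\in L^{1}(\R^{3})$, then
\begin{equation*}
\lim_{\tau\to+\infty}\ \sup_{x\in\R^{3}}
\left|\int_{\R^{3}}e^{i(x\cdot\xi-\tau|\xi|)}h(\xi)\,d\xi\right|=0.
\end{equation*}
\end{lemma}
\begin{proof}
Suppose that the integral stays away from $0$ along a sequence
$(x_{n},\tau_{n})$ with $\tau_{n}\to+\infty$. We may assume that
$(x_{n},\tau_{n})/(|x_{n}|+\tau_{n})\to(y,\sigma)\neq(0,0)$. The set
$\{\omega\in\mathbb{S}^{2}:y\cdot\omega=\sigma\}$ is contained in a circle, so
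it has measure zero, and outside it $|x_{n}\cdot\omega-\tau_{n}|\to\infty$. In
polar coordinates the integral is
\begin{equation*}
\int_{\mathbb{S}^{2}}\left(\int_{0}^{\infty}
e^{i\rho(x_{n}\cdot\omega-\tau_{n})}h(\rho\omega)\rho^{2}\,d\rho\right)d\omega.
\end{equation*}
By the Riemann--Lebesgue lemma the inner integral tends to $0$ for almost every
$\omega$. It is dominated by
$\int_{0}^{\infty}|h(\rho\omega)|\rho^{2}d\rho\in L^{1}(\mathbb{S}^{2})$. So the
whole integral tends to $0$, a contradiction.
\end{proof}

\section{Approximating system and main result}
The limit problem is the incompressible Navier--Stokes system
\begin{equation}
\partial_{t}u+(u\cdot\nabla)u+\nabla p=\Delta u,\qquad\dive u=0.
\label{NS}
\end{equation}
As in \cite[Theorem 3.3]{DM06}, the viscosity is $1$ and there is no external
force.

\begin{definition}\label{Leray}
A divergence free field $u\in L^{\infty}_{t}L^{2}_{x}\cap L^{2}_{t}H^{1}_{x}$,
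weakly continuous from $[0,T]$ to $L^{2}$, is a \emph{Leray weak solution} of
\eqref{NS} if
\begin{equation}
\int_{0}^{T}\!\!\int_{\R^{3}}\left(\nabla u:\nabla\varphi
-u_{i}u_{j}\partial_{i}\varphi_{j}-u\cdot\partial_{t}\varphi\right)dxdt
=\int_{\R^{3}}u(0)\cdot\varphi(0)\,dx
\label{weak}
\end{equation}
for all divergence free $\varphi\in C^{\infty}_{0}(\R^{3}\times[0,T))$, and
\begin{equation}
\frac12\|u(t)\|_{2}^{2}+\int_{0}^{t}\|\nabla u\|_{2}^{2}\,ds
\leq\frac12\|u(0)\|_{2}^{2}\qquad\text{for all $t\in[0,T]$.}
\label{en}
\end{equation}
\end{definition}

For \eqref{AC} the term $\frac12(\dive\ue)\ue$ makes $\Fe$ orthogonal to $\ue$,
which leads to the following energy class.

\begin{definition}\label{ACsol}
A \emph{weak solution} of \eqref{AC} with data $(\ue_{0},\pe_{0})\in L^{2}$ is a
distributional solution of the Cauchy problem such that
$\ue\in L^{\infty}_{t}L^{2}_{x}\cap L^{2}_{t}H^{1}_{x}$,
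$\pe\in L^{\infty}_{t}L^{2}_{x}$ and, for almost every $t$,
\begin{equation}
\frac12\|\ue(t)\|_{2}^{2}+\frac{\e}{2}\|\pe(t)\|_{2}^{2}
+\int_{0}^{t}\|\nabla\ue\|_{2}^{2}\,ds
\leq\frac12\|\ue_{0}\|_{2}^{2}+\frac{\e}{2}\|\pe_{0}\|_{2}^{2}.
\label{E}
\end{equation}
\end{definition}

These are the solutions produced by the Galerkin method, see \cite{Tem01,DM06}.
In \cite{DM06} the relation \eqref{E} is used as an equality; we need only the
inequality. The hypothesis on the data is
\begin{equation}
\ue_{0}\longrightarrow u_{0},\qquad\sqrt{\e}\,\pe_{0}\longrightarrow0
\qquad\text{strongly in $L^{2}(\R^{3})$.}
\tag{\bf ID}
\end{equation}
We do not require $\dive u_{0}=0$.

\begin{theorem}\label{main}
Let $(\ue,\pe)$ be weak solutions of \eqref{AC} whose data satisfy {\rm(ID)}.
There is a field $u\in L^{\infty}_{t}L^{2}_{x}\cap L^{2}_{t}H^{1}_{x}$ such that
the following holds along a subsequence.
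\begin{itemize}
\item[\bf(i)] $\ue\rightharpoonup u$ weakly in $L^{2}_{t}H^{1}_{x}$, and hence
in $L^{2}_{t}\dot H^{1}_{x}$.
\item[\bf(ii)] $Q\ue\to0$ strongly in $L^{2}(0,T;L^{r}(\R^{3}))$ for every
$r\in(2,6)$.
\item[\bf(iii)] $P\ue\to Pu=u$ strongly in $L^{2}(0,T;L^{2}_{loc}(\R^{3}))$.
\item[\bf(iv)] The pressures $\pe$ converge in the sense of distributions to
\begin{equation*}
p=-\Delta^{-1}\dive\left((u\cdot\nabla)u\right)
=-\Delta^{-1}\tr\left((Du)^{2}\right).
\end{equation*}
More precisely, $\nabla\pe\rightharpoonup\nabla p$ and, for every
$\zeta\in C^{\infty}_{0}(\R^{3})$, $\zeta\pe\rightharpoonup\zeta p$ weakly in
\begin{equation*}
X=H^{-1}_{t}W^{-2,4}_{x}+\mathcal{M}_{t}W^{-1,4/3}_{x}+L^{2}_{t}H^{-1}_{x}.
\end{equation*}
\end{itemize}
The limit $u$ is a Leray weak solution of \eqref{NS} with $u(0)=Pu_{0}$. In
particular it satisfies $P(\partial_{t}u-\Delta u+(u\cdot\nabla)u)=0$ in the
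sense of distributions, and the energy inequality \eqref{en}.
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.3]{DM06}, with the range $[4,6)$ in (ii) enlarged to
$(2,6)$. The wording differs in four places.
\begin{itemize}
\item[(a)] The passage to a subsequence is implicit in the compactness argument
of \cite{DM06}. It is not needed for (ii).
\item[(b)] The dissipation in \eqref{en} is integrated up to $t$, as in the
restatement \cite[Theorem 2.5]{DS}. The upper limit $T$ in \cite{DM06} is a
misprint.
\item[(c)] In \cite{DM06} the term $\nabla p$ stands on the right of \eqref{NS},
and the formula for $p$ has the opposite sign. The limit of $\pe$ has the sign
given here.
\item[(d)] The space $X$ is attached to $\pe$ in the statement of \cite{DM06},
while the proof there concerns the convergence of $\nabla\pe$ against each fixed
test function. We prove this, and also the convergence of $\zeta\pe$. Without
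the gradient or the cutoff the assertion is false, see Remark~\ref{sharp}.
\end{itemize}
\end{remark}

\begin{remark}
Strichartz estimates also give an algebraic rate in (ii), which appears in the
proof of \cite[Proposition 5.3]{DM06}. The rate is not part of the theorem, and
our argument does not provide one.
\end{remark}

\section{A priori estimates}
From now on $(\ue,\pe)$ is as in Theorem~\ref{main}. We first list what the
energy gives, and then treat the acoustic part at bounded frequencies.

\subsection{Energy estimates}
By \eqref{E}, (ID) and the inequality
$\|\Fe\|_{1}\leq C\|\ue\|_{2}\|\nabla\ue\|_{2}$,
\begin{equation}
\|\ue\|_{L^{\infty}_{t}L^{2}_{x}}+\|\ue\|_{L^{2}_{t}H^{1}_{x}}
+\sqrt{\e}\,\|\pe\|_{L^{\infty}_{t}L^{2}_{x}}
+\|\Fe\|_{L^{2}_{t}L^{1}_{x}}\leq C.
\label{bounds}
\end{equation}
In view of \eqref{emb}, the equations show that $\ue$ and $\pe$ belong to
$H^{1}(0,T;H^{-2})$ for each $\e$. We work with their continuous
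representatives. These take the initial data at $t=0$ and are weakly continuous
in $L^{2}$, so that \eqref{E} holds for every $t\in[0,T]$. The truncations
$S_{N}\ue$ and $S_{N}\pe$ belong to $H^{1}(0,T;L^{2})$, which justifies the
computations made with them below.

\subsection{Damped acoustic equation}\label{acoustic}
\begin{theorem}\label{key}
For every fixed $N$ we have $S_{N}Q\ue\to0$ strongly in
$L^{2}_{t}L^{\infty}_{x}$.
\end{theorem}
\begin{proof}
\emph{Step 1: reduction to one equation.} Let $\e N^{2}<4$, and put
$v=S_{N}Q\ue$ and $g=S_{N}\nabla\pe$. Apply $S_{N}Q$ to the first equation of
\eqref{AC} and $S_{N}\nabla$ to the second. Since $\nabla\dive=\Delta Q$, we
obtain on $B_{N}$
\begin{equation}
\partial_{t}\hat v=-|\xi|^{2}\hat v-\hat g+Q(\xi)\widehat{\Fe},\qquad
\partial_{t}\hat g=\frac{|\xi|^{2}}{\e}\,\hat v.
\label{sys}
\end{equation}
Define
\begin{equation*}
\lambda=\frac{|\xi|^{2}}{2}
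+i\,\frac{|\xi|}{\sqrt{\e}}\sqrt{1-\frac{\e|\xi|^{2}}{4}},
\qquad\hat z=\hat v+\frac{\hat g}{\lambda},
\end{equation*}
with $\hat z=0$ outside $B_{N}$. Then $\lambda+\bar\lambda=|\xi|^{2}$ and
$\lambda\bar\lambda=|\xi|^{2}/\e$. In particular $|\xi/\lambda|=\sqrt{\e}$, so
$z\in H^{1}(0,T;L^{2})$, and by (ID)
\begin{equation}
\hat z(0)\longrightarrow\widehat{Qu_{0}}\quad
\text{in $L^{2}(B_{N})$, hence in $L^{1}(B_{N})$.}
\label{z0}
\end{equation}
From \eqref{sys} we find, on $B_{N}$,
\begin{equation*}
\partial_{t}\hat z
=-(\lambda+\bar\lambda)\hat v-\hat g+Q(\xi)\widehat{\Fe}+\bar\lambda\hat v
=-\lambda\hat z+Q(\xi)\widehat{\Fe}.
\end{equation*}
With $K^{\e}(t)=\mathcal{F}^{-1}(\mathbf{1}_{B_{N}}e^{-t\lambda}Q(\xi))$,
Duhamel's formula reads
\begin{equation}
z(t)=\mathcal{F}^{-1}\left(e^{-t\lambda}\hat z(0)\right)
+\int_{0}^{t}K^{\e}(t-s)\ast\Fe(s)\,ds.
\label{duh}
\end{equation}

\emph{Step 2: decay.} Fix $t>0$ and let $h^{\e}\to h$ in $L^{1}(B_{N})$. On
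$B_{N}$ the function $\lambda$ differs from $|\xi|^{2}/2+i|\xi|/\sqrt{\e}$ by at
most $\sqrt{\e}N^{3}/4$. Therefore
\begin{equation*}
e^{-t\lambda}h^{\e}-e^{-it|\xi|/\sqrt{\e}}\,e^{-t|\xi|^{2}/2}h
\longrightarrow0\quad\text{in $L^{1}(B_{N})$,}
\end{equation*}
and Lemma~\ref{RL} with $\tau=t/\sqrt{\e}$ gives
$\|\mathcal{F}^{-1}(\mathbf{1}_{B_{N}}e^{-t\lambda}h^{\e})\|_{\infty}\to0$. As
$\re\lambda\geq0$, this norm is also bounded uniformly in $t$ and $\e$, so it
tends to $0$ in $L^{2}(0,T)$.

We use this twice. Taking $h^{\e}=\hat z(0)$, which \eqref{z0} allows, we see
that the first term of \eqref{duh} tends to $0$ in $L^{2}_{t}L^{\infty}_{x}$.
Taking $h^{\e}=Q(\xi)$, we see that $K^{\e}\to0$ in $L^{2}_{t}L^{\infty}_{x}$.
By \eqref{bounds}, the second term of \eqref{duh} is then bounded at every
$(x,t)$ by
\begin{equation*}
\|K^{\e}\|_{L^{2}_{t}L^{\infty}_{x}}\|\Fe\|_{L^{2}_{t}L^{1}_{x}}
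\longrightarrow0.
\end{equation*}
Thus $z\to0$ in $L^{2}_{t}L^{\infty}_{x}$.

\emph{Step 3: return to the velocity.} We have
$1/\lambda=\e\bar\lambda/|\xi|^{2}=\e/2-ib(\xi)$ with $b$ real and even. The
multiplier with symbol $b$ takes the real field $g$ to a real field, and so
\begin{equation*}
v=\re z-\frac{\e}{2}\,g.
\end{equation*}
By \eqref{low} and \eqref{bounds}, $\|\e g(t)\|_{\infty}\leq CN^{5/2}\sqrt{\e}$.
Hence $v\to0$ in $L^{2}_{t}L^{\infty}_{x}$.
\end{proof}

\section{Strong convergence}
For both components of the velocity, \eqref{high} makes the high frequencies
uniformly small, so only bounded frequencies have to be considered.

\subsection{Strong convergence of $Q\ue$ and $P\ue$}
\begin{proposition}\label{pQ}
For every $r\in(2,6)$ we have $Q\ue\to0$ strongly in $L^{2}_{t}L^{r}_{x}$.
\end{proposition}
\begin{proof}
We apply H\"older's inequality to $S_{N}Q\ue$ and \eqref{high} to the remainder:
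\begin{equation*}
\|Q\ue\|_{L^{2}_{t}L^{r}_{x}}\leq
\|\ue\|_{L^{2}_{t}L^{2}_{x}}^{2/r}
\|S_{N}Q\ue\|_{L^{2}_{t}L^{\infty}_{x}}^{1-2/r}
+CN^{\frac12-\frac3r}\|\nabla\ue\|_{L^{2}_{t}L^{2}_{x}}.
\end{equation*}
Let $\e\to0$, using Theorem~\ref{key} and \eqref{bounds}, and then let
$N\to\infty$.
\end{proof}

\begin{proposition}\label{pP}
There is a field $u=Pu\in L^{\infty}_{t}L^{2}_{x}\cap L^{2}_{t}H^{1}_{x}$,
weakly continuous in $L^{2}$ and with $u(0)=Pu_{0}$, such that along a
subsequence $P\ue(t)\rightharpoonup u(t)$ in $L^{2}$ for every $t\in[0,T]$ and
$P\ue\to u$ strongly in $L^{2}(0,T;L^{2}_{loc}(\R^{3}))$.
\end{proposition}
\begin{proof}
By \eqref{bounds} and \eqref{emb}, $\partial_{t}P\ue=P(\Delta\ue+\Fe)$ is
bounded in $L^{2}_{t}H^{-2}_{x}$, so
$\|P\ue(t)-P\ue(s)\|_{H^{-2}}\leq C|t-s|^{1/2}$. The maps $t\mapsto P\ue(t)$ are
therefore equicontinuous with values in a fixed closed ball of $L^{2}$ with its
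weak topology, which is compact and metrizable. The Arzel\`a--Ascoli theorem
gives a subsequence and a weakly continuous $u$ with
$P\ue(t)\rightharpoonup u(t)$ for all $t$. It follows that $u=Pu$ and
$u(0)=Pu_{0}$, and $u\in L^{2}_{t}H^{1}_{x}$ by \eqref{bounds}.

Put $w^{\e}=P\ue-u$. Since $S_{N}$ is the convolution with an $L^{2}$ function,
$S_{N}w^{\e}(x,t)\to0$ at every point, and the convergence is bounded by
\eqref{low}. For a bounded open set $\Omega\subset\R^{3}$, dominated convergence
and \eqref{high} with $r=2$ now give
\begin{equation*}
\limsup_{\e\to0}\|w^{\e}\|_{L^{2}(\Omega\times(0,T))}\leq C/N,
\end{equation*}
and $N$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We work along the subsequence of Proposition~\ref{pP}.

\medskip\noindent
{\bf(i)}, {\bf(ii)}, {\bf(iii)} The last two statements are
Propositions~\ref{pQ} and \ref{pP}. Together they show that $\ue\to u$ in
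$L^{2}(0,T;L^{2}_{loc})$. Since $\ue$ is bounded in $L^{2}_{t}H^{1}_{x}$, (i)
follows.

\medskip\noindent
{\bf(iv)} Each term of $\Fe$ is the product of a component of $\ue$, which
converges strongly in $L^{2}(0,T;L^{2}_{loc})$, and a component of $\nabla\ue$,
which converges weakly in $L^{2}_{t}L^{2}_{x}$. As $\dive u=0$, we get
$\Fe\to F=-(u\cdot\nabla)u$ in the sense of distributions. By \eqref{bounds} and
\eqref{emb} the convergence holds weakly in the reflexive space
$L^{2}_{t}W^{-1,4/3}_{x}$. We can now pass to the limit in the momentum
equation:
\begin{equation}
\nabla\pe=-\partial_{t}\ue+\Fe+\Delta\ue\ \rightharpoonup\
-\partial_{t}u+F+\Delta u.
\label{lim}
\end{equation}
The three terms converge weakly in $H^{-1}_{t}H^{1}_{x}$,
$L^{2}_{t}W^{-1,4/3}_{x}$ and $L^{2}_{t}H^{-1}_{x}$ respectively. Each of these
spaces embeds in the corresponding summand of $X$, and also in
$H^{-1}_{t}H^{-2}_{x}$. So \eqref{lim} holds weakly both in $X$ and in
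$H^{-1}_{t}H^{-2}_{x}$.

The operator $P$ is bounded on the latter space and $P\nabla\pe=0$. Applying it
to \eqref{lim} we find
\begin{equation}
\partial_{t}u=\Delta u+PF.
\label{PNS}
\end{equation}
The limit in \eqref{lim} is therefore $QF=\nabla p$, where $p=GF$. This is the
pressure in the statement, because $\dive((u\cdot\nabla)u)=\tr((Du)^{2})$ when
$\dive u=0$. Finally we apply $\zeta G$ to \eqref{lim}. By \eqref{G} and
\eqref{emb},
\begin{equation*}
\zeta\pe=\zeta G\nabla\pe\rightharpoonup\zeta GQF=\zeta p\qquad
\text{weakly in $H^{-1}_{t}H^{-1}_{x}\subset X$.}
\end{equation*}
In particular $\pe\to p$ in the sense of distributions.

\medskip\noindent
{\bf The limit is a Leray weak solution.} By \eqref{PNS} we have
$u\in H^{1}(0,T;H^{-2})$, and testing \eqref{PNS} with $\varphi$ gives
\eqref{weak}. If $\dive u_{0}=0$, then \eqref{en} follows at once from
\eqref{E}, (ID) and weak lower semicontinuity, because
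$P\ue(t)\rightharpoonup u(t)$ for every $t$.

For a general $u_{0}$ we first subtract the acoustic energy. Let $v=S_{N}Q\ue$
and $q=S_{N}\pe$. Testing the two equations of \eqref{AC} with $v$ and $q$ and
adding, we obtain
\begin{equation*}
\left[\frac12\|v\|_{2}^{2}+\frac{\e}{2}\|q\|_{2}^{2}\right]_{0}^{t}
+\int_{0}^{t}\|\nabla v\|_{2}^{2}\,ds
=\int_{0}^{t}\!\!\int_{\R^{3}}\Fe\cdot v\,dxds.
\end{equation*}
The right hand side tends to $0$ by Theorem~\ref{key} and \eqref{bounds}. We
subtract this identity from \eqref{E}. Since $P$ and $S_{N}Q$ have orthogonal
ranges and $\|q\|_{2}\leq\|\pe\|_{2}$, (ID) gives
\begin{equation*}
\limsup_{\e\to0}\left(\frac12\|P\ue(t)\|_{2}^{2}
+\int_{0}^{t}\|\nabla P\ue\|_{2}^{2}\,ds\right)
\leq\frac12\|u_{0}\|_{2}^{2}-\frac12\|S_{N}Qu_{0}\|_{2}^{2}.
\end{equation*}
As $N\to\infty$ the right hand side tends to
$\frac12\|Pu_{0}\|_{2}^{2}=\frac12\|u(0)\|_{2}^{2}$, and weak lower
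semicontinuity again gives \eqref{en}. \qed

\begin{remark}\label{sharp}
The cutoff $\zeta$ in (iv) cannot be removed, because under (ID) the sequence
$\pe$ may be unbounded in $X$. Take $\psi\in C^{\infty}_{0}(\R^{3})$ real with
$\|\psi\|_{2}=1$, and for $\e\leq1$ set
\begin{equation*}
\psi_{\e}(x)=\psi(\sqrt{\e}\,x),\qquad\ue_{0}=0,\qquad
\pe_{0}=\e^{1/3}\psi_{\e}.
\end{equation*}
Then $\sqrt{\e}\|\pe_{0}\|_{2}=\e^{1/12}$, so (ID) holds and \eqref{E} gives
$\|\ue(t)\|_{2}\leq\e^{1/12}$. Since
$\|\nabla\psi_{\e}\|_{2}=\e^{-1/4}\|\nabla\psi\|_{2}$, the second equation of
\eqref{AC} yields
\begin{equation*}
\int_{\R^{3}}\pe(t)\psi_{\e}\,dx
=\e^{-7/6}+\frac1\e\int_{0}^{t}\!\!\int_{\R^{3}}\ue\cdot\nabla\psi_{\e}\,dxds
\geq\e^{-7/6}\left(1-t\|\nabla\psi\|_{2}\right).
\end{equation*}
Fix $\eta\in C^{\infty}_{0}(0,T)$ with $\eta\geq0$ and $\int\eta\,dt=1$,
supported where $t\|\nabla\psi\|_{2}\leq\frac12$. Then
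\begin{align*}
\tfrac12\,\e^{-7/6}\leq\langle\pe,\eta\psi_{\e}\rangle
&\leq C\|\pe\|_{X}\left(\|\psi_{\e}\|_{W^{2,4/3}}+\|\psi_{\e}\|_{W^{1,4}}
+\|\psi_{\e}\|_{H^{1}}\right)\\
&\leq C\e^{-9/8}\|\pe\|_{X}.
\end{align*}
Hence $\|\pe\|_{X}\geq c\,\e^{-1/24}$ with $c>0$, and no subsequence of $\pe$
converges in $X$, even weakly or weakly-$*$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CJ}
Y.-P.~Choi and J.~Jung, Regularity theory and low Mach number limit for the
fractional Euler-alignment system, arXiv:2609.12429.

\bibitem{Ch}
A.~J.~Chorin, Numerical solution of the Navier--Stokes equations,
\emph{Math. Comp.} \textbf{22} (1968), 745--762.

\bibitem{De}
N.~Deguchi, Low Mach number limit for the compressible Navier--Stokes equation
with a stationary force, arXiv:2501.08315.

\bibitem{DG99}
B.~Desjardins and E.~Grenier, Low Mach number limit of viscous compressible
flows in the whole space, \emph{R. Soc. Lond. Proc. Ser. A Math. Phys. Eng.
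Sci.} \textbf{455} (1999), 2271--2279.

\bibitem{D08}
D.~Donatelli, On the artificial compressibility method for the Navier Stokes
Fourier system, arXiv:0807.3842.

\bibitem{DM06}
D.~Donatelli and P.~Marcati, A dispersive approach to the artificial
compressibility approximations of the Navier Stokes equations in 3-D,
\emph{J. Hyperbolic Differ. Equ.} \textbf{3} (2006), 575--588;
arXiv:math/0607702. Statements are quoted from the arXiv version.

\bibitem{DM09}
D.~Donatelli and P.~Marcati, Leray weak solutions of the incompressible Navier
Stokes system on exterior domains via the artificial compressibility method,
arXiv:0902.0476.

\bibitem{DS}
D.~Donatelli and S.~Spirito, Weak solutions of Navier--Stokes equations
constructed by artificial compressibility method are suitable, arXiv:1001.4484.

\bibitem{FN}
E.~Feireisl and A.~Novotn\'y, \emph{Singular limits in thermodynamics of viscous
fluids}, 2nd ed., Birkh\"auser, Cham, 2017.

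\bibitem{HZ}
D.~Hoff and K.~Zumbrun, Multi-dimensional diffusion waves for the
Navier--Stokes equations of compressible flow, \emph{Indiana Univ. Math. J.}
\textbf{44} (1995), 603--676.

\bibitem{LM99}
P.-L.~Lions and N.~Masmoudi, Une approche locale de la limite incompressible,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{329} (1999), 387--392.

\bibitem{Osk}
A.~P.~Oskolkov, A certain quasilinear parabolic system with small parameter that
approximates a system of Navier--Stokes equations, \emph{Zap. Nau\v cn. Sem.
Leningrad. Otdel. Mat. Inst. Steklov. (LOMI)} \textbf{21} (1971), 79--103.

\bibitem{Ra}
J.~Rauch, \emph{Hyperbolic partial differential equations and geometric optics},
Graduate Studies in Mathematics, vol.~133, Amer. Math. Soc., Providence, RI,
2012.

\bibitem{Tem69}
R.~Temam, Sur l'approximation de la solution des \'equations de Navier--Stokes
par la m\'ethode des pas fractionnaires. I, \emph{Arch. Rational Mech. Anal.}
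\textbf{32} (1969), 135--153.

\bibitem{Tem01}
R.~Temam, \emph{Navier--Stokes equations. Theory and numerical analysis}, AMS
Chelsea Publishing, Providence, RI, 2001.

\bibitem{Uk}
S.~Ukai, The incompressible limit and the initial layer of the compressible
Euler equation, \emph{J. Math. Kyoto Univ.} \textbf{26} (1986), 323--331.

\end{thebibliography}
\end{document}
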